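\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\Ac}{\mathcal S}
\newcommand{\so}{\mathsf s}
\newcommand{\ta}{\mathsf t}
\newcommand{\lcf}{[\![}
\newcommand{\rcf}{]\!]}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Closed orbits and the Weinstein conjecture on Lie algebroids
\footnotetext{{\it Mathematics Subject Classification} (2020): 37J46, 53D17, 22A22, 58H05, 70G45, 70H12.\\
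{\it Key words and phrases}: Lie algebroids, Hamilton equations, closed orbits, Weinstein conjecture, integrability of Lie algebroids, foliations, Hamilton--Poincar\'e equations.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize The equations of Hamiltonian mechanics make sense on the dual of any Lie algebroid, but their energy levels need not contain closed orbits. We show that the existence of such orbits is tied to Lie's third theorem. Let $E$ be a Lie algebroid over a closed manifold. If a single fibrewise star-shaped hypersurface of $E^*$ has no closed orbit, equilibria included, then $E$ integrates to a Hausdorff Lie groupoid with contractible source fibres, in which the conjugacy class of every isotropy element accumulates at the units. In particular, the isotropy Lie algebras are nilpotent, the leaves are aspherical and no leaf is compact. For all other Lie algebroids we prove the Weinstein conjecture for hypersurfaces enclosing the zero section, and the existence of closed orbits on almost every high energy level of every proper Hamiltonian bounded below. No regularity, integrability or convexity is assumed. Applications are given to foliations and to the Hamilton--Poincar\'e equations.}
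\end{abstract}

\tableofcontents

\section{Introduction}

A Lie algebroid $E\to M$ gives one setting for mechanics on a tangent bundle, on a Lie algebra, along a foliation and after reduction by symmetries. This programme was started by A. Weinstein \cite{W2}. Its Lagrangian and variational sides were developed by E. Mart\'\i nez \cite{M1,M2}. Its Hamiltonian side, with a Hamilton--Jacobi theory and the Hamilton--Poincar\'e equations, is due to M. de Le\'on, J.C. Marrero and E. Mart\'\i nez \cite{LMM}. These works say what the equations of motion are. The next question is what the algebroid forces their solutions to do, and its most classical form asks for a periodic motion on a given energy level.

The answer is known in the two extreme cases. For $E=TM$, with $M$ closed, there is a closed geodesic by the theorem of Lyusternik and Fet \cite{LF}. More generally, H. Hofer and C. Viterbo \cite{HV} proved the Weinstein conjecture \cite{W1} for hypersurfaces of $T^*M$ which enclose the zero section (see also \cite{Vi}). For a Lie algebra with a scalar product, V.V. Kajzer \cite{Ka} found an equilibrium of the Euler equations on each energy level. Between these extremes the statement is false, as an irrational linear foliation of a torus shows. For foliations, A. del Pino and F. Presas \cite{PP} obtained a closed Reeb orbit in the presence of an overtwisted leaf. Periodic orbits for $b$-contact and $b^m$-symplectic structures are studied in \cite{MO,BMO}. We know of no earlier existence theorem for general Lie algebroids.

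Our aim is to prove such a theorem. Let $M$ be closed and let $\G(E)$ be the groupoid of homotopy classes of $E$-paths \cite{CF}. We call $E$ {\it shrinkable} if:
\begin{itemize}
\item[(S1)] $E$ is integrable, $\G(E)$ is Hausdorff and its source fibres are contractible;
\item[(S2)] the closure of the conjugacy class of each isotropy element of $\G(E)$ contains a unit.
\end{itemize}
This is very restrictive. A shrinkable Lie algebroid has nilpotent isotropy algebras, aspherical leaves and no compact leaf. If its anchor has constant rank, all its leaves are contractible. The main results say that {\it if $E$ is not shrinkable}, then:
\begin{itemize}
\item every fibrewise star-shaped hypersurface of $E^*$ carries a closed orbit, with control of its homotopy class (Theorem \ref{star});
\item a proper Hamiltonian $H$ bounded below has a closed orbit on almost every level above $c(H)=\inf_\alpha\max H\circ\alpha$, where $\alpha$ runs over the $1$-cocycles of $E$ (Theorem \ref{almost});
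\item every hypersurface of contact type enclosing the graph of a $1$-cocycle carries a closed orbit (Corollary \ref{contact}).
\end{itemize}
Thus the obstructions of M. Crainic and R.L. Fernandes \cite{CF} have a dynamical meaning: on a non-integrable Lie algebroid, {\it every} star-shaped energy level has a closed orbit. Conversely, one such level without closed orbits integrates the algebroid. There are shrinkable Lie algebroids with such levels (Example \ref{sharp}). We do not claim that all of them have one, and we prove nothing about levels below $c(H)$.

The classical proofs do not carry over. The leaves are not compact, their dimension jumps, the closed $E$-paths do not form a manifold, and there may be no groupoid to which the problem could be lifted. We use the variations of $E$-paths from \cite{CF,M2}, but we discretize the momentum alone and never ask the loop space to be smooth. The linking of the action in the momentum directions is the idea of \cite{HV}. The weighted compactness condition is of the type introduced by G. Cerami \cite{Ce}. The passage to almost every level follows \cite{St,HZ,MS}, in the relative form of \cite{GG}.

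The contents are arranged as follows. Section 2 collects what we need on the Hamilton equations and on integration. In Section 3 we introduce families of loops, their deformations and a weak notion of convergence. Section 4 is the analytic part: we show that, if closed orbits are missing, every family of loops can be shrunk in a homological sense. In Section 5 we deduce (S1) and (S2) from this and describe the shrinkable Lie algebroids. Section 6 contains the main theorems. Section 7 applies them to Lagrangian systems, foliations and reduced equations.

Throughout, $M$ is compact and without boundary, $E$ has rank $n\geq1$ and $I=[0,1]$. All objects are smooth unless otherwise stated. Manifolds are Hausdorff, except possibly the space of arrows of a Lie groupoid.

\section{Lie algebroids and Hamiltonian mechanics}

\subsection{The Hamilton equations}

We follow the conventions of \cite{LMM}. Let $(E,\lcf\cdot,\cdot\rcf,\rho)$ be a Lie algebroid over $M$. A section $X$ defines a linear function $\hat X$ on $E^*$. The linear Poisson structure $\Lambda$ of $E^*$ satisfies $\{\hat X,\hat Y\}=\widehat{\lcf X,Y\rcf}$ and $\{\hat X,f\}=\rho(X)f$ for basic functions $f$. The section $X$ has a vertical lift $X^v$ and a complete lift $X^c$ to $E$, and a complete lift $X^{*c}=\{\hat X,\cdot\}$ to $E^*$. The flow of $X^c$ consists of Lie algebroid automorphisms. The flow of $X^{*c}$ is dual to it, so the two together preserve the pairing.

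The Hamiltonian vector field of $H:E^*\to\R$ is $\{H,\cdot\}$. In terms of the structure functions, its integral curves satisfy
\begin{equation}\label{ham}
\dot x^i=\rho^i_\alpha\frac{\partial H}{\partial y_\alpha},\qquad
\dot y_\alpha=-C^\gamma_{\alpha\beta}\,y_\gamma\frac{\partial H}{\partial y_\beta}-\rho^i_\alpha\frac{\partial H}{\partial x^i}.
\end{equation}
We write $\nabla H:E^*\to E$ for the fibre derivative. If $\alpha\in\Gamma(E^*)$ is a $1$-cocycle, the fibrewise translation by $\alpha$ preserves $\Lambda$, as one checks on linear and basic functions.

\begin{definition}
A {\it closed orbit} of $H$ is a solution $\gamma:\R\to E^*$ of (\ref{ham}) together with a number $T>0$ such that $\gamma(t+T)=\gamma(t)$. Its {\it loop} is the curve $a(t)=T\,\nabla H(\gamma(Tt))$, $t\in I$. If $T=1$, its {\it action} is $\int_0^1\big(\pr{\gamma}{\nabla H(\gamma)}-H(\gamma)\big)dt$.
\end{definition}

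Constant solutions are allowed. They must be, since an abelian Lie algebra has no others. On a star-shaped level they have $\nabla H\neq0$, and for a reduced system they are relative equilibria.

We fix an embedding of vector bundles $E\subseteq M\times\R^l$ and use the induced metric to identify $E^*$ with $E$. Let $P_x:\R^l\to E_x$ be the orthogonal projection. Each $\xi\in\R^l$ gives a section $P\xi$, and $e_1,\dots,e_l$ denote the sections given by the standard basis. We regard curves in $E$ or $E^*$ also as curves in $\R^l$.

\subsection{Paths and integration}

An {\it $E$-path} is a curve $a:I\to E$ whose base curve $x$ satisfies $\dot x=\rho(a)$. It is a {\it loop} if $x(0)=x(1)$. A {\it homotopy} of $E$-paths is a Lie algebroid morphism $T(I\times I)\to E$ which vanishes on $TI\times\{0,1\}$. A loop homotopic to a zero path is {\it contractible}. The homotopy classes form the groupoid $\G(E)$. We use the following facts from \cite{CF}; for the second one see also \cite{CMS}.
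\begin{enumerate}
\item[(F1)] Suppose that, for some $r>0$, no constant path $v\in\ker\rho$ with $0<|v|\leq r$ is contractible. Then $E$ is integrable. If $E$ is integrable, $\G(E)$ is a Lie groupoid integrating $E$, its source fibres are Hausdorff and simply connected, and the map sending a path to its class is a submersion.
\item[(F2)] Every Lie algebroid is integrated by a local Lie groupoid $U$, which is an open neighbourhood of the zero section $M$ in $E$. We denote source and target by $\so,\ta$, and the right invariant vector field of a section $X$ by $X^R$.
\item[(F3)] Let $\G$ be a Lie groupoid integrating $E$. An exponential map $\exp$, with $\so(\exp v)$ the base point of $v$, embeds a small disc bundle of $E$ as an open set of $\G$. This set may be taken as $U$. The flow of $X^R$, for a time dependent section $X$, consists of left translations by bisections.
\end{enumerate}
The {\it development} of an $E$-path $a$ is the solution of
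\[
\dot g=a^R(g):=\sum_j a^j(t)\,e_j^R(g),\qquad g(0)=1_{x(0)} .
\]
In $U$ it need not exist on all of $I$. In a Lie groupoid it does, and we call $g(1)$ the {\it phase} of $a$. In $\G(E)$ the phase is the homotopy class.

\section{Loops on a Lie algebroid}

\subsection{Families and deformations}

A {\it family of loops} over a manifold $B$ is a Lie algebroid morphism $\phi:T(B\times I)\to E$ whose restrictions to $TB\times\{0\}$ and $TB\times\{1\}$ agree. Its loops are $a_b(t)=\phi(\partial_t|_{(b,t)})$. Families can be pulled back by maps $B'\to B$. A homotopy of loops is a family over $I$.

Let $X=X_{s,b,t}$, for $s\in[0,s_*]$, be a smooth family of sections of $E$ with $X_{s,b,0}=X_{s,b,1}$. The {\it deformation} of $\phi$ generated by $X$ is defined by $\phi_0=\phi$ and
\begin{equation}\label{def}
\partial_s\phi_s(u)=\big(X^c+(u\cdot X)^v\big)(\phi_s(u)),\qquad u\in T(B\times I),
\end{equation}
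where $u\cdot X$ is the derivative of $X$ with respect to the parameters $(b,t)$.

\begin{lemma}\label{deform}
Each $\phi_s$ is a family of loops. Suppose that a Lie groupoid $\G$ integrates $E$, and let $\beta_{s,b,t}$ be the bisections given by the flow of $X^R$ in the variable $s$. If $g(t)$ solves $\dot g=a_b^R(g)$, then $\beta_{s,b,t}\cdot g(t)$ solves the same equation for the deformed loop. In particular, a deformation conjugates the phase by a bisection.
\end{lemma}

\begin{proof}
View $X$ as a section of the product Lie algebroid $T(B\times I)\times E$, depending on $s$. By (\ref{def}), the flow of its complete lift takes the graph of $\phi$ to the graph of $\phi_s$. This flow consists of automorphisms, so $\phi_s$ is a morphism. The restrictions of $\phi_s$ to $t=0$ and $t=1$ solve the same initial value problem, so they agree.

Now put $g(s,t)=\beta_{s,b,t}\cdot g(t)$. This map takes values in one source fibre, so its right translated differential is a morphism into $E$. Its $\partial_s$-component is $X$, and hence its $\partial_t$-component solves (\ref{def}); see \cite[Section 1]{CF}. The last claim follows from $\beta_{s,b,0}=\beta_{s,b,1}$.
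\end{proof}

\subsection{Convergence in the mean}

Divide $I$ into the $N$ cells $[i/N,(i+1)/N]$. For a continuous $a:I\to\R^l$, let $\bar a_i$ be its mean on the $i$-th cell, and let $\bar a^N$ be the resulting step function. Put
\[
\Delta(a,a')=\inf_N\Big(\|\bar a^N-a'\|_{L^1}+\frac{(1+\|a\|_\infty)^2}{N}\Big).
\]
We say that $E$-paths $a_\nu$ converge {\it in the mean} to an $E$-path $a$ if $\Delta(a_\nu,a)\to0$ and their initial base points converge to that of $a$. Uniform convergence implies this. A path is {\it $r$-short} if $\Delta(a,0)<r$. This condition is open in the uniform topology.

\begin{lemma}\label{aver}
Let $Z_1,\dots,Z_l$ be vector fields on a manifold $W$. Let $a,a_\nu:I\to\R^l$ be continuous, with $\Delta(a_\nu,a)\to0$, and let $w:I\to W$ solve $\dot w=\sum a^jZ_j(w)$. If $w_\nu(0)\to w(0)$, then the solutions $w_\nu$ of the equations for $a_\nu$ exist on $I$ for large $\nu$, and they converge uniformly to $w$.
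\end{lemma}

\begin{proof}
After embedding and cutting off, we may assume that the $Z_j$ are compactly supported fields on a Euclidean space. Choose $N=N_\nu$ for which the quantity defining $\Delta(a_\nu,a)$ tends to $0$. On a cell, $w_\nu$ varies by $O(\|a_\nu\|_\infty/N)$ and $a_\nu-\bar a_\nu^N$ has mean zero. Hence
\[
w_\nu(t)=w_\nu(0)+\int_0^t\sum_j(\bar a_\nu^N)^jZ_j(w_\nu)\,dt+O\big((1+\|a_\nu\|_\infty)^2/N\big).
\]
Since $\bar a^N_\nu\to a$ in $L^1$, Gronwall's inequality gives the result.
\end{proof}

Because $M$ is compact, Lemma \ref{aver} has the following consequence.
\begin{equation}\label{short}
\parbox{0.85\textwidth}{For every neighbourhood $V$ of $M$ in $U$ there is $r>0$ such that the development of each $r$-short path exists on $I$ and stays in $V$.}
\end{equation}

\begin{lemma}\label{local}
There is $r>0$ with the following property. Suppose that a family of $r$-short loops over $I$ joins a zero loop to a constant loop $v\in\ker\rho$. Then $v=0$.
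\end{lemma}

\begin{proof}
Choose $V$ so small that right translation by an element sufficiently close to $M$ is defined on the corresponding source fibre of $V$, is injective there and preserves the fields $e_j^R$. Take $r$ as in (\ref{short}). Write the family as $a\,dt+b\,ds$, with base map $x(s,t)$, and let $g_s$ be the development of its loop at $s$. The set of $s$ for which $g_s(1)$ is a unit is closed and non-empty. We show that it is open.

Let $s_0$ belong to it. Let $k(s)$ solve $k'=b(s,0)^R(k)$ with $k(s_0)=1_{x(s_0,0)}$. For $s$ near $s_0$, the product $g(s,t)=g_s(t)k(s)$ is defined and satisfies $\partial_tg=a^R(g)$. Since the family is a morphism, the vector fields $\partial_t+a^R$ and $\partial_s+b^R$ commute on the manifold $\{(s,t,g):\ta(g)=x(s,t)\}$. Hence $\partial_sg=b^R(g)$ too. Now $b(s,1)=b(s,0)$ and $g(s_0,1)=k(s_0)$, so $g(s,1)=k(s)$. Cancelling $k(s)$, we find that $g_s(1)$ is a unit.

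Thus the development of the constant loop $v$ ends at a unit. In a chart, its displacement is $v+O(|v|^2)$, uniformly over $M$. Since $|v|=\Delta(v,0)<r$, we get $v=0$ when $r$ is small.
\end{proof}

\begin{definition}
A {\it class} is a set of loops which is invariant under deformations and contains every loop that is a limit in the mean of its elements. We denote by $\C_0$ the smallest class containing the contractible loops.
\end{definition}

\begin{example}\label{classes}
Let $\G$ be a Hausdorff Lie groupoid integrating $E$, and let $g$ be an isotropy element. By Lemmas \ref{deform} and \ref{aver}, the loops whose phase lies in the closure of the conjugacy class of $g$ form a class $\C_g$. For the same reason, if $\G(E)$ is a Hausdorff Lie groupoid, then $\C_0$ is exactly the set of contractible loops.
\end{example}

\section{The discrete action}

\subsection{The first variation}

Fix $0<r_0<r_1$. A function $F:E^*\to[0,\infty)$ is {\it of type $(r_0,r_1)$ and height $m$} if $F=0$ for $|p|\leq r_0$ and $F=m$ for $|p|\geq r_1$.

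Let $F$ be such a function and let $\mu\geq1$ satisfy $m\geq\mu(r_1+1)$. Choose a convex function $h$ with $h(u)=0$ for $u\leq r_1$ and $h(u)=\mu(u-r_1-1)$ for $u\geq r_1+2$. Put
\[
K(p)=F(p)+h(|p|),\qquad G(p)=\pr{p}{\nabla K(p)}-K(p).
\]
Then
\begin{equation}\label{coerc}
K(p)\geq\mu\max\{0,|p|-r_1-1\}.
\end{equation}
The functions $\nabla K$ and $G$ are bounded. Moreover $G\leq0$ for $|p|\geq r_1$, because $uh'-h$ is non-decreasing and eventually equals $\mu(r_1+1)$. The set $|p|=r_1$ consists of critical points of $K$, so no other orbit meets it. Therefore {\it a closed orbit of $K$ with period $1$ and positive action lies in $|p|<r_1$ and is a closed orbit of $F$}, with the same loop and action.

Define $Y:E^*\to\R^l$ by $\pr{\xi}{Y}=\{K,\widehat{P\xi}\}=-(P\xi)^{*c}K$. The Hamilton equations of $K$ become
\[
\dot x=\rho(\nabla K),\qquad \dot p=Y,
\]
and we have $|Y(p)|\leq C(1+|p|)$.

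A {\it state with $N$ cells} is a pair $(a,p)$, where $a$ is a loop with base curve $x$, and $p=(p_i)_{i\in\Z/N}$ with $p_i\in E^*_{x_i}$ and $x_i=x(i/N)$. We write $\|p\|_1=\frac1N\sum|p_i|$, and similarly for other $N$-tuples. We put $v_i=P_{x_i}\bar a_i$. Since $a(t)\in E_{x(t)}$ and $\dot x=\rho(a)$,
\begin{equation}\label{vi}
|\bar a_i-v_i|\leq C\|a\|_\infty^2/N .
\end{equation}
The {\it discrete action} is
\[
\Ac(a,p)=\frac1N\sum_i\big(\pr{p_i}{\bar a_i}-K(p_i)\big).
\]
It depends only on the {\it data} $(p_i,\bar a_i)_i$, which lie in the finite dimensional manifold $\mathcal D_N=(E^*\times\R^l)^N$.

A {\it direction} is a pair $(\xi,\eta)$ of $N$-tuples in $\R^l$ such that
\begin{equation}\label{dir}
|\xi_i|\leq1,\qquad N|\xi_{i+1}-\xi_i|\leq1\qquad\mbox{for all }i\in\Z/N .
\end{equation}
It is {\it normalized} at $(a,p)$ if also $\|\eta\|_1\leq1+\|p\|_1$. Fix a smooth function $\chi:I\to I$, equal to $0$ near $0$ and to $1$ near $1$, with $0\leq\chi'\leq2$. On the $i$-th cell put $\xi(t)=\xi_i+\chi(Nt-i)(\xi_{i+1}-\xi_i)$. This is a smooth periodic curve with $|\xi|\leq1$ and $|\dot\xi|\leq2$. The direction moves the state according to
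\begin{equation}\label{move}
\partial_sa(t)=(P\xi(t))^c+(P\dot\xi(t))^v,\qquad
\partial_sp_i=(P\xi_i)^{*c}+(P\eta_i)^v .
\end{equation}
The first equation is the deformation generated by $P\xi(t)$. The second one keeps $p_i$ over $x_i$. We associate with the direction the following function of the data:
\[
D(\xi,\eta)=\sum_i\pr{p_i}{\xi_{i+1}-\xi_i}
+\frac1N\sum_i\Big(\pr{\xi_i}{Y(p_i)}+\pr{\eta_i}{v_i-\nabla K(p_i)}\Big).
\]

\begin{lemma}\label{var}
Along (\ref{move}) we have $|\partial_s\Ac-D(\xi,\eta)|\leq C\|p\|_1(1+\|a\|_\infty)^2/N$, where $C$ depends only on $E$ and on its embedding.
\end{lemma}

\begin{proof}
Write the $\R^l$-components of $(P\xi)^c$ and $(P\xi)^{*c}$ as $\Gamma_x(\xi)a$ and $\Gamma^*_x(\xi)p$. They are bilinear and depend smoothly on $x$. We extend them to $a,p\in\R^l$ by means of $P_x$. The invariance of the pairing says that
\[
\pr{\Gamma_x^*(\xi)p}{a}+\pr{p}{\Gamma_x(\xi)a}=0\qquad\mbox{for }a,p\in E_x .
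\]
Let $t$ lie in the $i$-th cell. Then $x(t)$ is within $C\|a\|_\infty/N$ of $x_i$, the vector $a(t)$ is within $C\|a\|^2_\infty/N$ of $E_{x_i}$, and $|\xi(t)-\xi_i|\leq1/N$. Hence, up to an error $C|p_i|(1+\|a\|_\infty)^2/N$,
\[
\partial_s\pr{p_i}{a(t)}=\pr{p_i}{\dot\xi(t)}+\pr{P_{x_i}\eta_i}{a(t)} .
\]
Also $\partial_sK(p_i)=-\pr{\xi_i}{Y(p_i)}+\pr{\eta_i}{\nabla K(p_i)}$. Now integrate over the cell and sum over $i$.
\end{proof}

\subsection{A compactness lemma}

It is essential that the constant $\varepsilon$ below does not depend on $A$.

\begin{lemma}\label{PS}
Let $\C$ be a class and let $\delta>0$. Suppose that $K$ has no closed orbit with period $1$, action at least $\delta$ and loop in $\C$. Then there is $\varepsilon>0$ such that, for each $A>0$ and all sufficiently large $N$, every state with
\[
a\in\C,\qquad\|a\|_\infty\leq A,\qquad\Ac(a,p)\geq\delta
\]
has a normalized direction with $D(\xi,\eta)\leq-\varepsilon$.
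\end{lemma}

\begin{proof}
If not, there is a sequence of states with $a\in\C$, $\Ac\geq\delta$ and $(1+\|a\|_\infty)^2/N\to0$, for which $|D|\leq\varepsilon$ in all normalized directions, where $\varepsilon\to0$. We omit the index of the sequence. The constants below do not depend on it.

{\it First step: the directions $\eta$.} Taking $\xi=0$ and $\eta$ supported at one index, we get
\begin{equation}\label{ps1}
|v_i-\nabla K(p_i)|\leq\frac{\varepsilon}{1+\|p\|_1}\qquad\mbox{for all }i.
\end{equation}
Therefore
\begin{equation}\label{ps2}
\frac1N\sum_iG(p_i)\geq\Ac-\varepsilon\geq\delta-\varepsilon .
\end{equation}
Recall that $G$ is bounded and that $G\leq0$ for $|p|\geq r_1$. So the proportion of indices with $|p_i|<r_1$ is at least some fixed $\theta>0$.

{\it Second step: the directions $\xi$.} Take $\eta=0$, and let $\bar Y$ be the mean of the $Y(p_i)$. Constant $\xi$ give $|\bar Y|\leq\varepsilon$. Define $(q_i)_{i\in\Z/N}$ and $w_i=p_i-q_i$ by
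\begin{equation}\label{ps3}
q_i-q_{i-1}=\frac1N\big(Y(p_i)-\bar Y\big),\qquad\sum_iw_i=0 .
\end{equation}
Summation by parts gives $D(\xi,0)=\sum\pr{w_i}{\xi_{i+1}-\xi_i}+\pr{\bar\xi}{\bar Y}$, where $\bar\xi$ is the mean of the $\xi_i$. Let $u_i$ be unit vectors with $\pr{w_i}{u_i}=|w_i|$, and let $\bar u$ be their mean. The choice $\xi_0=0$, $N(\xi_{i+1}-\xi_i)=\frac12(u_i-\bar u)$ satisfies (\ref{dir}), and it yields
\[
\|w\|_1\leq4\varepsilon .
\]
By the first step, there is then an index with $|q_i|\leq r_1+4\varepsilon/\theta$. From (\ref{ps3}),
\[
|q_i-q_{i-1}|\leq\frac CN\big(1+|q_i|+|w_i|\big).
\]
The discrete Gronwall inequality shows that all the $q_i$ are uniformly bounded. Their step function thus satisfies $|q(t)-q(t')|\leq C|t-t'|+o(1)$. Along a subsequence it converges uniformly to a Lipschitz $1$-periodic curve $p_\infty$ in $\R^l$. The step function of the $p_i$ converges to $p_\infty$ in $L^1$.

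{\it Third step: the limit.} By (\ref{vi}) and (\ref{ps1}), the $\bar a_i$ are uniformly bounded. In local charts, the increment of $x$ over the $i$-th cell is $\rho(v_i)/N+O(\|a\|_\infty^2/N^2)$, and its oscillation there is $O(\|a\|_\infty/N)$. So a subsequence of the base curves converges uniformly to a Lipschitz loop $x_\infty$. Then $\gamma=(x_\infty,p_\infty)$ is a closed curve in $E^*$.

By (\ref{vi}), (\ref{ps1}) and bounded convergence, $\bar a^N\to\nabla K(\gamma)$ in $L^1$. Lemma \ref{aver}, applied to the fields $\rho(e_j)$ on $M$, gives $\dot x_\infty=\rho(\nabla K(\gamma))$. Since $Y$ has linear growth, the step function of the $Y(p_i)$ converges to $Y(\gamma)$ in $L^1$. So (\ref{ps3}) gives $\dot p_\infty=Y(\gamma)$.

Hence $\gamma$ is a closed orbit of $K$ with period $1$. Its action is at least $\delta$, by (\ref{ps2}). Its loop is a limit in the mean of loops of $\C$, so it belongs to $\C$. This is a contradiction.
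\end{proof}

\subsection{Shrinking a family of loops}

For a class $\C$ and numbers $0<r_0<r_1$, we consider the hypothesis
\begin{itemize}
\item[(N)] there are functions of type $(r_0,r_1)$ and of arbitrarily large height which have no closed orbit with period $1$, positive action and loop in $\C$.
\end{itemize}

\begin{theorem}\label{shrink}
Assume (N). For each $r>0$ there is $r'>0$ with the following property. Let $\phi$ be a family of loops of $\C$ over the closed disc $B$ of dimension $d\geq0$, with $\|a_b\|_\infty\leq r'$ for $b$ near $\partial B$. Then there exist:
\begin{enumerate}
\item[(i)] a compact connected orientable manifold $B'$ of dimension $d$, and a map $f:B'\to B$ which takes $\partial B'$ diffeomorphically onto $\partial B$;
\item[(ii)] a deformation of $f^*\phi$, generated by sections which vanish near $\partial B'$, which ends in a family of $r$-short loops.
\end{enumerate}
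\end{theorem}

\begin{proof}
Put $\delta=r_0r/8$ and $r'=\delta/(r_1+1)$. Given $\phi$, let $A_0=\max_b\|a_b\|_\infty$, $\mu=A_0+1$ and $Q_0=\mu(r_1+1)$. Choose $F$ as in (N), of height at least $Q_0$, and form $K$. Let $\varepsilon$ be given by Lemma \ref{PS}, and put $s_*=4(r_1+1)\mu/\varepsilon$.

For a given $N$, let $Z$ be the vector bundle over $B$ whose fibre at $b$ consists of the states $(a_b,p)$. We identify $Z$ with $B\times\R^{nN}$ by a linear trivialization. On $Z$, (\ref{coerc}) gives
\begin{equation}\label{bounds}
\Ac(a_b,p)\leq(r_1+1)\|a_b\|_\infty,\qquad \Ac(a_b,p)\leq Q_0-\|p\|_1 .
\end{equation}

{\it First step: a flow which lowers the action.} Consider any motion (\ref{move}) along directions with $\|\eta\|_1\leq2(1+\|p\|_1)$. The quantities $\|a\|_\infty$ and $\|p\|_1$ grow at a rate bounded by $C(1+\|a\|_\infty)$ and $C(1+\|p\|_1)$, respectively. So, if they start below $A_0$ and $Q_0$, they stay below some constants $A$ and $Q$ for $s\leq s_*$. These constants do not depend on $N$.

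Now fix $N$ so large that Lemma \ref{PS} applies to $A$, that the error in Lemma \ref{var} is at most $\varepsilon/4$ for these bounds, and that
\begin{equation}\label{Nbig}
(C+1)(1+A)^2/N<r/2,
\end{equation}
with $C$ as in (\ref{vi}).

Let $\mathcal K\subseteq\mathcal D_N$ be the closure of the set of data of states with $a\in\C$, $\|a\|_\infty\leq A$, $\|p\|_1\leq Q$ and $\Ac\geq\delta$. It is compact, and each of its points has a normalized direction with $D\leq-\varepsilon$. The conditions on a direction are convex and $D$ is linear in it. So a partition of unity gives a smooth field of directions on $\mathcal D_N$, with $\|\eta\|_1\leq2(1+\|p\|_1)$ everywhere and $D\leq-\varepsilon/2$ on $\mathcal K$. We multiply this field by $\lambda(\Ac)$, where $\lambda:\R\to I$ is smooth, equals $0$ on $(-\infty,\delta]$ and equals $1$ on $[2\delta,\infty)$.

With this choice, (\ref{move}) is a smooth ordinary differential equation on the Banach manifold of pairs $(a,p)$, where $a$ is any continuous curve in $E$ with closed base curve. By the bounds above, its solutions starting in $Z$ exist on $[0,s_*]$. The coefficients $\xi_i$ are smooth functions of $s$ and of the initial point $z\in Z$. Thus the loops undergo the deformation, over $Z$, generated by $X_{s,z,t}=P\xi(t)$. In particular, they remain in $\C$.

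A state with $\Ac\leq\delta$ does not move. By (\ref{bounds}), this applies to all $z$ with $\|p\|_1\geq Q_0$, and to all $z$ over a neighbourhood of $\partial B$. For the remaining $z$ we have $\partial_s\Ac\leq-\lambda(\Ac)\varepsilon/4$. By (\ref{bounds}) and the choice of $s_*$,
\begin{equation}\label{low}
\Ac\leq2\delta\quad\mbox{at time }s_*,\mbox{ for every }z\in Z .
\end{equation}

{\it Second step: linking.} Put $\psi(v)=v/\sqrt{(r/4)^2+|v|^2}$. Then $|\psi(v)|<1$ and $\pr{\psi(v)}{v}\geq|v|-r/4$. For $z\in Z$, form the $N$-tuple $\big(p_i-r_0\psi(v_i)\big)_i$ of the state at time $s_*$. Transport its entries back to time $0$ by the linear flows of the fields $(P\xi_i)^{*c}$. This defines a smooth map
\[
\sigma:B\times\R^{nN}\longrightarrow\R^{nN}.
\]
Where the states do not move, $\sigma(b,\cdot)$ is a translation depending only on $b$. This holds outside a compact set, and also for all $b$ near $\partial B$. In particular, $\sigma$ is proper.

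Suppose that $\sigma(z)=0$. At time $s_*$ we then have $p_i=r_0\psi(v_i)$, so $|p_i|<r_0$ and $K(p_i)=0$. By (\ref{low}),
\[
\frac{r_0r}{4}=2\delta\geq\Ac=\frac{r_0}N\sum_i\pr{\psi(v_i)}{v_i}\geq r_0\Big(\|v\|_1-\frac r4\Big).
\]
Thus $\|v\|_1\leq r/2$. Since $Q_0>r_0$, the point $z$ started with $\|p\|_1\leq Q_0$, and so $\|a\|_\infty\leq A$. By (\ref{vi}) and (\ref{Nbig}), the deformed loop of $z$ is $r$-short. Shortness is open and $\sigma$ is proper, so the same holds on $\sigma^{-1}(c)$ for all $c$ near $0$.

If $d=0$, then $\sigma$ is a translation outside a compact set. It has a zero by Brouwer's theorem, and we take this point as $B'$. If $d\geq1$, choose a regular value $c$ near $0$. Then $\sigma^{-1}(c)$ is a compact orientable manifold of dimension $d$, and its boundary projects diffeomorphically onto $\partial B$. The boundary lies in a single component $B'$: for $d\geq2$ it is connected, and for $d=1$ it consists of two points. Let $f$ be the projection, and restrict the deformation to $B'$.
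\end{proof}

\section{Closed orbits and integrability}

\subsection{The basic existence theorem}

We call a class $\C$ {\it essential} in either of the following cases:
\begin{enumerate}
\item[(a)] $E$ does not satisfy (S1), and $\C=\C_0$;
\item[(b)] $\C=\C_g$, where $g$ is the phase of a loop in a Hausdorff Lie groupoid $\G$ integrating $E$, and the closure of the conjugacy class of $g$ contains no unit.
\end{enumerate}
A Lie algebroid which is not shrinkable has an essential class.

\begin{theorem}\label{cap}
Let $\C$ be an essential class and let $0<r_0<r_1$. There is $m_0$ such that every function of type $(r_0,r_1)$ and height at least $m_0$ has a closed orbit with period $1$, positive action and loop in $\C$.
\end{theorem}

\begin{proof}
Otherwise (N) holds, and Theorem \ref{shrink} is available.

In case (b), apply it with $d=0$ to a loop with phase $g$. By Lemma \ref{deform} and (\ref{short}), there are conjugates of $g$ in every neighbourhood of the compact set $M$. This contradicts the choice of $g$.

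In case (a), we obtain a contradiction by proving (S1).

{\it First step: $E$ is integrable.} Take $r$ from Lemma \ref{local}, and then $r'$ from Theorem \ref{shrink}. Let $v\in\ker\rho$ be a contractible constant loop with $|v|\leq r'$. A homotopy from the zero loop to $v$, made stationary near its ends, is a family of loops of $\C_0$ over $B=I$. In Theorem \ref{shrink}, $B'$ is then an arc. We obtain a family of $r$-short loops over it with the same two end loops. Lemma \ref{local} gives $v=0$. By (F1), $E$ is integrable.

{\it Second step: $\G(E)$ is Hausdorff.} If $g\neq h$ cannot be separated, then $gh^{-1}$ is a non-unit in the closure of $M$. So it suffices to prove that $M$ is closed in $\G(E)$.

Let $g$ be a limit of units. It is an isotropy element. By (F1), the elements near $g$ are the classes of a continuous family of $E$-paths. Hence $g$ is the class of a loop $a$ which is a uniform limit of contractible loops, and so $a\in\C_0$. Apply Theorem \ref{shrink} to $a$, with $d=0$. By Lemma \ref{deform} and (\ref{short}), the conjugate $g'$ of $g$ by some bisection lies in the set $U$ of (F3). Conjugation by a bisection is a homeomorphism which preserves $M$, so $g'$ is also a limit of units. But $M$ is closed in $U$. Thus $g'$ is a unit, and so is $g$.

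{\it Third step: the source fibres are contractible.} The fibre $W=\so^{-1}(x)$ is a simply connected manifold. Suppose that it is not contractible, and let $q\geq2$ be minimal with $\pi_q(W)\neq0$. Let $B$ be the disc of dimension $q-1$. By the Hurewicz theorem, there is a smooth map $\zeta:B\times I\to W$, equal to $1_x$ near the boundary of $B\times I$, which represents a non-zero class $[\zeta]\in H_q(W,\{1_x\})$. Its right translated differential is a family of contractible loops, which vanish near $\partial B$.

Apply Theorem \ref{shrink} to this family, with $r$ small. The map $f$ has degree $\pm1$. Hence $\zeta(f(b),t)$, as a map of pairs $(B'\times S^1,\partial B'\times S^1)\to(W,\{1_x\})$, represents $\pm[\zeta]$. By Lemma \ref{deform}, it is homotopic through maps of pairs to
\[
\zeta'(b,t)=\beta_{s_*,b,t}\cdot\zeta(f(b),t),
\]
and $\zeta'(b,t)\zeta'(b,0)^{-1}$ is the development of an $r$-short loop. By (\ref{short}) and (F3), we may write
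\[
\zeta'(b,t)=\exp(w(b,t))\,\zeta'(b,0),
\]
where $w$ is continuous and small, and vanishes for $t\in\{0,1\}$ and for $b\in\partial B'$. Scaling $w$ to zero deforms $\zeta'$ into a map which factors through $(B',\partial B')$. Since $\dim B'=q-1$, we conclude that $[\zeta]=0$, a contradiction.
\end{proof}

\subsection{Shrinkable Lie algebroids}

\begin{proposition}\label{structure}
Let $E$ be shrinkable. Then:
\begin{enumerate}
\item[(i)] every leaf is aspherical;
\item[(ii)] every isotropy Lie algebra is nilpotent;
\item[(iii)] no leaf is a compact manifold;
\item[(iv)] if $\rho$ has constant rank, every leaf is contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ be the leaf through $x$, and let $G_x$ be the isotropy group of $\G(E)$ at $x$. The source fibre $W$ is a contractible principal $G_x$-bundle over $O$. So $\pi_q(O)=\pi_{q-1}(G_x)$ for all $q\geq1$.

(i) A non-trivial finite group cannot act freely on a contractible manifold. Thus $G_x$ has no non-trivial compact subgroup, and its identity component is contractible.

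(ii) Conjugate isotropy elements have the same eigenvalues in their adjoint representations. An isotropy element close to a unit lies on a bisection close to the identity, and its adjoint action is a restriction of the action of that bisection on $E$. So its eigenvalues are close to $1$. By (S2), $\mathrm{Ad}_g$ is unipotent for every $g\in G_x$. Now use Engel's theorem.

(iii) and (iv) An isotropy element close to a unit is represented by a loop of small length. If $O$ is compact, or if $\rho$ has constant rank, the base curve of such a loop is contractible in its leaf. The element then lies in the identity component of its isotropy group. By (S2), $G_x$ is connected. Hence $O$ is simply connected, and by (i) it is contractible. This proves (iv).

If $O$ is compact, it must then be a point. So $G_x=W$ is a simply connected nilpotent group of dimension $n\geq1$. It has a non-zero homomorphism to $\R$, which is constant on conjugacy classes. This contradicts (S2).
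\end{proof}

\begin{example}\label{sharp}
Let $\mathfrak n$ be a nilpotent Lie algebra, possibly zero, with a derivation $\mathsf D$ which is positive definite for some scalar product. Any positively graded $\mathfrak n$ will do. Let $\mathfrak g=\R\ltimes_{\mathsf D}\mathfrak n$ act on the $2$-torus through the quotient $\R$, by a linear flow of irrational slope. Let $E$ be the action Lie algebroid. Its isotropy algebras are isomorphic to $\mathfrak n$.

Write the points of $\mathfrak g^*$ as $(y_0,y')$, and take $H=\frac12(y_0^2+|y'|^2)$. By (\ref{ham}), $\dot y_0=-\pr{\mathsf Dy'}{y'}$. So a closed orbit has $y'=0$ and constant $y_0$. If $y_0\neq0$, its base curve is an orbit of the irrational flow, which is not closed. Therefore no positive level of $H$ has a closed orbit. Thus the theorems of the next section fail without a hypothesis on $E$, and ``nilpotent'' cannot be improved to ``abelian'' in Proposition \ref{structure}.
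\end{example}

\section{The Weinstein conjecture on Lie algebroids}

Let $S\subseteq E^*$ be a regular level of a Hamiltonian. Up to reparametrization, the closed orbits on $S$ depend only on $S$, and so do the homotopy classes of their loops. We say that $S$ is {\it star-shaped about a $1$-cocycle $\alpha$} if it is compact and each open ray of a fibre $E^*_x$ issuing from $\alpha(x)$ meets $S$ exactly once, transversally. The case $\alpha=0$ is included.

\begin{theorem}\label{star}
Let $S\subseteq E^*$ be star-shaped about a $1$-cocycle. Parametrize its orbits by the Hamiltonian which is homogeneous of degree one about the cocycle and equals $1$ on $S$. For every essential class $\C$, there is a closed orbit on $S$ whose loop belongs to $\C$.

In particular, if $S$ has no closed orbit, then $E$ is shrinkable: it is integrated by a Hausdorff Lie groupoid with contractible source fibres, and the conclusions of Proposition \ref{structure} hold.
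\end{theorem}

\begin{proof}
Translation by a cocycle preserves $\Lambda$ and does not change loops. So we may assume that $\alpha=0$. Let $H$ be the homogeneous Hamiltonian. Choose $r_0<r_1$ such that $H\leq1$ for $|p|\leq r_0$ and $H\geq2$ for $|p|\geq r_1$. Let $f$ be a non-decreasing function, equal to $0$ on $[0,1]$ and to $m_0$ on $[2,\infty)$.

By Theorem \ref{cap}, $f\circ H$ has a closed orbit with period $1$, positive action and loop in $\C$. On it, $H$ has a constant value $k$, and $f'(k)>0$ because the action is positive. So it is a closed orbit of $H$ with period $f'(k)$ and the same loop. By (\ref{ham}) and homogeneity, the dilation $p\mapsto p/k$ takes it to a closed orbit on $S$, again with the same loop.
\end{proof}

For a proper Hamiltonian $H$ which is bounded below, put
\[
c(H)=\inf\Big\{\max_{x\in M}H(\alpha(x)):\ \alpha\in\Gamma(E^*),\ d^E\alpha=0\Big\}.
\]
The levels above $c(H)$ are those which admit a strict subsolution of the Hamilton--Jacobi equation of \cite{LMM}.

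\begin{theorem}\label{almost}
Suppose that $E$ is not shrinkable, and let $H:E^*\to\R$ be proper and bounded below. Then the level $H=k$ has a closed orbit for almost every $k>c(H)$.
\end{theorem}

\begin{proof}
Let $k_1>c(H)$. It suffices to treat $k>k_1$. After a translation, we may choose $r_0>0$ with $H<k_1$ for $|p|\leq r_0$.

Let $\kappa(k)$ be the supremum of the numbers $m\geq0$ for which there is a function $F\geq0$ with the following properties: it vanishes for $|p|\leq r_0$; it equals $m$ outside a compact subset of $\{H<k\}$; and all its closed orbits with period $1$ are critical points of $F$. A critical point has action $-F\leq0$. So $\kappa(k)$ is finite, by Theorem \ref{cap}. The function $\kappa$ is non-decreasing, and hence differentiable almost everywhere.

Let $k$ be a point of differentiability and let $L>\kappa'(k)+1$. For small $\tau>0$, choose $F$ as above with $m>\kappa(k)-\tau$. Choose $f$ with $f=0$ on $(-\infty,k]$, $f=L\tau$ on a neighbourhood of $[k+\tau,\infty)$, and $0\leq f'\leq2L$. The height of $F+f\circ H$ exceeds $\kappa(k+\tau)$. So this function has a closed orbit with period $1$ which is not a critical point.

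The supports of $dF$ and of $d(f\circ H)$ are disjoint and invariant, and the orbit cannot lie in the first one. It is therefore a closed orbit of $H$, on a level in $(k,k+\tau)$, with period in $(0,2L]$. Replacing this period by a multiple, we may assume that it lies in $[2L,4L]$. As $\tau\to0$, a subsequence of these orbits converges to a closed orbit on the level $k$.
\end{proof}

A compact hypersurface $S\subseteq E^*$ is {\it of contact type} if there is a vector field $Y_S$, defined near $S$ and transverse to it, with $\mathcal L_{Y_S}\Lambda=-\Lambda$.

\begin{corollary}\label{contact}
Suppose that $E$ is not shrinkable. Let $S$ be a hypersurface of contact type which bounds a compact domain containing the graph of a $1$-cocycle in its interior. Then $S$ carries a closed orbit.
\end{corollary}

\begin{proof}
The flow of $Y_S$ multiplies $\Lambda$ by constants. So it takes the closed orbits on a component of $S$ bijectively to those on its images. Choose a proper Hamiltonian $H$, negative in the interior of the domain and positive outside it, whose levels near $0$ are unions of such images. Then $c(H)<0$, and Theorem \ref{almost} gives a closed orbit on a level near $0$.
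\end{proof}

\begin{remark}
For the standard Lie algebroid $TM$ there is a compact leaf, so Proposition \ref{structure} shows that it is not shrinkable. Corollary \ref{contact} is then the theorem of Hofer and Viterbo \cite{HV}. When $M$ is a point, Theorem \ref{star} gives a closed orbit of the Lie--Poisson equations on every star-shaped level, for every non-zero Lie algebra.
\end{remark}

\section{Applications: Lagrangian systems, foliations and Hamilton--Poincar\'e equations}

\subsection{Lagrangian systems}

Let $L:E\to\R$ be superlinear, with positive definite fibre Hessian. It is hyperregular, and the Legendre transformation takes its Euler--Lagrange solutions to the solutions of (\ref{ham}) for a fibrewise convex and superlinear Hamiltonian $H$ \cite{LMM}. Every level $H=k>c(H)$ is star-shaped about a cocycle. So Theorem \ref{star} gives a Lyusternik--Fet theorem for Lie algebroids.

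\begin{corollary}
If $E$ is not shrinkable, the Euler--Lagrange equations of $L$ have a periodic solution, possibly constant, at every energy $k>c(H)$. This holds in particular for every non-integrable Lie algebroid. For $L(a)=\frac12|a|^2-V$, the condition is $k>\max V$.
\end{corollary}

\subsection{Foliations}

Let $\mathcal F$ be a regular foliation of $M$ and let $E=T\mathcal F$. A star-shaped hypersurface of $T^*\mathcal F$ carries a leafwise contact form, whose Reeb field has no zeros. From Theorem \ref{star} and Proposition \ref{structure} (iv) we obtain the foliated Weinstein conjecture of \cite{PP} for cosphere bundles.

\begin{corollary}
If some leaf of $\mathcal F$ is not contractible, then every star-shaped hypersurface of $T^*\mathcal F$ has a closed Reeb orbit.
\end{corollary}

No leaf is assumed to be compact. The hypothesis cannot be removed, by Example \ref{sharp} with $\mathfrak n=0$.

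\subsection{Reduced equations}

Let a simply connected Lie group $G$ act on $M$, and let $E=\mathfrak g\times M$ be the action Lie algebroid. Its Hamilton equations are the Lie--Poisson equations with an advected parameter in $M$. The source fibres of $\G(E)=G\times M$ are copies of $G$. Using Example \ref{classes}, we get the following result.

\begin{corollary}
If $G$ is not contractible, then every star-shaped hypersurface of $\mathfrak g^*\times M$ has a closed orbit whose reconstruction in $G$ is also closed.
\end{corollary}

Finally, let $Q\to M$ be a principal bundle with structure group $G$ and connected total space. The Hamilton equations on its Atiyah algebroid $TQ/G$ are the Hamilton--Poincar\'e equations \cite{LMM}. This algebroid is integrated by the Hausdorff groupoid $(Q\times Q)/G$, whose source fibres are copies of $Q$. So each of its isotropy elements is the phase of a loop. Its conjugacy classes of isotropy elements correspond to those of $G$, and so do their closures. Case (b) of Theorem \ref{star} then prescribes the reconstruction phase.

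\begin{corollary}
Let $S\subseteq T^*Q$ be a $G$-invariant hypersurface which is fibrewise star-shaped about the zero section. Let $g\in G$ be such that the closure $\bar C$ of its conjugacy class does not contain the identity. Then $S$ carries a trajectory $z$ with $z(T)=h\cdot z(0)$, for some $T>0$ and some $h\in\bar C$. If $G$ is compact, every $g$ other than the identity occurs as $h$.
\end{corollary}

For a kinetic Hamiltonian and a compact group, such as the one giving Wong's equations, these trajectories are the invariant geodesics which can be found by minimization \cite{Gr}. The corollary shows that they persist on every star-shaped level, where no minimum principle is available.

\begin{thebibliography}{99}

\bibitem{BMO} J. Brugu\'es, E. Miranda and C. Oms, The Arnold conjecture for singular symplectic manifolds, {\it J. Fixed Point Theory Appl.} {\bf 26} (2024), 16.

\bibitem{CMS} A. Cabrera, I. M\u arcu\c t and M.A. Salazar, On local integration of Lie brackets, {\it J. Reine Angew. Math.} {\bf 760} (2020), 267--293.

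\bibitem{Ce} G. Cerami, Un criterio di esistenza per i punti critici su variet\`a illimitate, {\it Rend. Ist. Lombardo Sci. Lett. A} {\bf 112} (1978), 332--336.

\bibitem{CF} M. Crainic and R.L. Fernandes, Integrability of Lie brackets, {\it Ann. of Math.} {\bf 157} (2003), 575--620.

\bibitem{GG} V.L. Ginzburg and B.Z. G\"urel, Relative Hofer--Zehnder capacity and periodic orbits in twisted cotangent bundles, {\it Duke Math. J.} {\bf 123} (2004), 1--47.

\bibitem{Gr} K. Grove, Condition (C) for the energy integral on certain path spaces and applications to the theory of geodesics, {\it J. Differential Geom.} {\bf 8} (1973), 207--223.

\bibitem{HV} H. Hofer and C. Viterbo, The Weinstein conjecture in cotangent bundles and related results, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 15} (1988), 411--445.

\bibitem{HZ} H. Hofer and E. Zehnder, {\it Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, Basel, 1994.

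\bibitem{Ka} V.V. Kajzer, Conjugate points of left-invariant metrics on Lie groups, {\it Soviet Math. (Iz. VUZ)} {\bf 34} (1990), 32--44.

\bibitem{LMM} M. de Le\'on, J.C. Marrero and E. Mart\'\i nez, Lagrangian submanifolds and dynamics on Lie algebroids, {\it J. Phys. A} {\bf 38} (2005), R241--R308.

\bibitem{LF} L.A. Lyusternik and A.I. Fet, Variational problems on closed manifolds, {\it Dokl. Akad. Nauk SSSR} {\bf 81} (1951), 17--18.

\bibitem{MS} L. Macarini and F. Schlenk, A refinement of the Hofer--Zehnder theorem on the existence of closed characteristics near a hypersurface, {\it Bull. London Math. Soc.} {\bf 37} (2005), 297--300.

\bibitem{M1} E. Mart\'\i nez, Lagrangian mechanics on Lie algebroids, {\it Acta Appl. Math.} {\bf 67} (2001), 295--320.

\bibitem{M2} E. Mart\'\i nez, Variational calculus on Lie algebroids, {\it ESAIM Control Optim. Calc. Var.} {\bf 14} (2008), 356--380.

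\bibitem{MO} E. Miranda and C. Oms, The singular Weinstein conjecture, {\it Adv. Math.} {\bf 389} (2021), 107925.

\bibitem{PP} \'A. del Pino and F. Presas, The foliated Weinstein conjecture, {\it Int. Math. Res. Not.} (2018), 5148--5177.

\bibitem{St} M. Struwe, Existence of periodic solutions of Hamiltonian systems on almost every energy surface, {\it Bol. Soc. Brasil. Mat.} {\bf 20} (1990), 49--58.

\bibitem{Vi} C. Viterbo, Functors and computations in Floer homology with applications, I, {\it Geom. Funct. Anal.} {\bf 9} (1999), 985--1033.

\bibitem{W1} A. Weinstein, On the hypotheses of Rabinowitz' periodic orbit theorems, {\it J. Differential Equations} {\bf 33} (1979), 353--358.

\bibitem{W2} A. Weinstein, Lagrangian mechanics and groupoids, {\it Fields Inst. Commun.} {\bf 7} (1996), 207--231.

\end{thebibliography}

\end{document}
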